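\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\begin{center}
{\large\bf Mass spectrum of the axial-vector hidden charmed and hidden bottom tetraquark states beyond the leading order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We extend the QCD sum rules for the charged axial-vector hidden charmed and hidden bottom tetraquark states to $\mathcal O(\alpha_s)$ in the quark condensate term, and to all orders in the Coulomb interaction. For arbitrary quark masses, the $\mathcal O(\alpha_s)$ correlation function is shown to be a weighted mean of three products of ordinary meson correlation functions. Near the heavy-quark threshold we obtain it in closed form, up to constant matching factors. Its color-octet part gives a ratio sum rule that needs no continuum threshold parameter and no input from exotic states. Under two stated assumptions, we obtain twelve masses with estimated uncertainties of $(0.05-0.07)$ GeV.
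\end{abstract}

\section{Introduction}

The Belle, BESIII and LHCb collaborations have observed several charged states that contain a heavy quark-antiquark pair, among them the $Z_c(3900)$, $Z_c(4020)$, $Z_c(4430)$, $Z_{cs}(3985)$, $Z_{cs}(4000)$, $Z_b(10610)$ and $Z_b(10650)$ \cite{PDG,Review}. Their measured or favored spin-parity is $1^+$, and they need at least four valence quarks.

In Ref.\cite{Wang2010}, Wang studied such states with the QCD sum rules \cite{SVZ,RRY} and the currents
\begin{eqnarray}
J^\mu&=&\epsilon^{ijk}\epsilon^{imn}\,u_j^TC\gamma_5Q_k\;\bar Q_m\gamma^\mu C\bar d_n^T\,,\nonumber\\
\eta^\mu&=&\epsilon^{ijk}\epsilon^{imn}\,u_j^TC\gamma^\mu Q_k\;\bar Q_m\gamma_5C\bar d_n^T\,,\label{currents}
\end{eqnarray}
where $Q=c,b$. At the leading order in $\alpha_s$ he obtained the ground state masses $(4.32\pm0.18)$ GeV and $(11.27\pm0.20)$ GeV. His later analyses \cite{WangC,WangB} reproduce the $Z_c(3900)$ and $Z_b(10610)$ with uncertainties of $(0.08-0.09)$ GeV. They are still of leading order, and they fix the renormalization scale by a formula that contains a fitted effective quark mass.

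Radiative corrections have been computed for the perturbative term, in a factorized approximation \cite{Narison} and completely at $\mathcal O(\alpha_s)$ \cite{Wu}. To our knowledge, two effects are missing from all these works. The first is the $\mathcal O(\alpha_s)$ correction to the $\langle\bar qq\rangle$ term, although that term is comparable to the perturbative one. The need for such corrections in multiquark sum rules was recently stressed in Ref.\cite{Wang2026}. The second is the repeated Coulomb interaction of the slow heavy quarks.

In this article, we treat both effects and obtain three results.
\begin{enumerate}
\item We reduce the $\mathcal O(\alpha_s)$ corrections to the perturbative and $\langle\bar qq\rangle$ terms, non-factorizable diagrams included, to meson two-point functions. The result, Eq.(\ref{main}), is exact in the quark masses.
\item We evaluate these corrections at leading power near the threshold and sum the Coulomb terms, see Eq.(\ref{fact}) and Table 1.
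\item We derive a sum rule for the energy of the light quarks bound to a color-octet heavy pair, and use it to estimate the spectrum, see Table 3.
\end{enumerate}
The first two are statements about the operator product expansion (OPE). The masses need further assumptions, which are stated in Sect.3.

We use several known ideas. The decomposition of a color interaction into meson-like pairs underlies the mass inequalities of Nussinov \cite{Nussinov}. Two-line blocks in configuration space were used for the perturbative term of massless tetraquark currents in Ref.\cite{GKN}. Lucha, Melikhov and Sazdjian argued that diagrams below $\mathcal O(\alpha_s^2)$ cannot support a tetraquark pole \cite{LMS}. Coulomb and soft effects are known to factorize in heavy pair production \cite{BFS}. The role of the adjoint mesons in the tetraquark spectrum was explained in Refs.\cite{Berwein,BB}, where their energies are adjustable parameters.

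We consider the flavors $Q\bar Qu\bar d$ and $Q\bar Qu\bar s$. Diagrams in which the heavy pair annihilates are omitted, that is, the two heavy lines count as distinct flavors.

Sect.2 contains the derivation of the sum rules, Sect.3 the numerical results and discussions, and Sect.4 our conclusion. The meson inputs and the checks are collected in the appendix.

\section{QCD sum rules for the axial-vector tetraquark states $Z$}

Let $q^c=C\bar q^T$ and $(\phi_1,\phi_2,\phi_3,\phi_4)=(Q,u,Q^c,d^c)$. Each current in Eq.(\ref{currents}) is the product $\phi_1\phi_2\phi_3\phi_4$, contracted with a constant Dirac tensor $\Gamma$ and a normalized color-singlet tensor $c$. At a Euclidean distance $x\neq0$, its correlation function is
\begin{equation}
\langle J(x)J^\dagger(0)\rangle=\Gamma\,G(x)\,\overline\Gamma\,,\qquad
G(x)=\left\langle c^\dagger\left[\mathcal S_1\otimes\mathcal S_2\otimes\mathcal S_3\otimes\mathcal S_4\right]c\right\rangle ,
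\end{equation}
where $\mathcal S_i$ is the propagator of $\phi_i$ in the gluon field.

Let $G_{ij}(x)$ be the same object for the lines $i$ and $j$ alone, coupled to a color singlet. If both are triplets, or both antitriplets, one of them is given the conjugate color representation. Thus $G_{ij}$ is the matrix of two-point functions of the sixteen ordinary meson currents with quark masses $m_i$ and $m_j$.

We write $\doteq$ when two functions have the same OPE in the following terms:
\begin{itemize}
\item the unit operator and $\langle\bar qq\rangle$, through $\mathcal O(\alpha_s)$;
\item $\langle\frac{\alpha_sGG}{\pi}\rangle$ and $\langle\bar qg_s\sigma Gq\rangle$, at the lowest order;
\item $\langle\bar qq\rangle^2$ at $\mathcal O(\alpha_s^0)$, with vacuum saturation.
\end{itemize}
Let $T_i^a$ be the color generators on the line $i$, and define
\begin{equation}
w_{ij}=-\,c^\dagger\,T_i^aT_j^a\,c\,/C_F\,,\qquad C_F=\tfrac43\,.
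\end{equation}
Our first result is that, for any $\Gamma$, any $c$ and any quark masses,
\begin{equation}
G\doteq w_{12}\,G_{12}\otimes G_{34}+w_{13}\,G_{13}\otimes G_{24}+w_{14}\,G_{14}\otimes G_{23}\,.\label{main}
\end{equation}

To derive it, we use the same gauge on all lines, with the fixed-point gauge for the vacuum field. A light line that ends in $\langle\bar qq\rangle$ carries a unit color matrix, like a free line. We denote their sum by $S_i$. Every listed term beyond $\otimes_iS_i$ is then of one of two kinds.

A term of the first kind modifies only one line $i$. It is a unit matrix in color and does not depend on $c$. We call the sum of these terms $\Sigma_i$.

A term of the second kind puts one generator on each of two lines, with the adjoint indices contracted. The contraction is made by a gluon propagator, by $\langle G^aG^b\rangle\propto\delta^{ab}$, or by $\langle q\,G^a\bar q\rangle\propto T^a$. This kind includes a gluon emitted from a line that ends in the quark condensate. The sum is $C_Fw_{ij}X_{ij}$, where $X_{ij}$ has no dependence on $c$. It is also the same for triplet and antitriplet lines, because $q^c$ obeys the Dirac equation of $q$ with $T^a\to-T^{aT}$, and the condensates are even under charge conjugation.

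With the spectator factors $S_k$ understood, we have
\begin{eqnarray}
G&\doteq&\otimes_iS_i+\sum_i\Sigma_i+\sum_{i<j}w_{ij}\,C_FX_{ij}\,,\nonumber\\
G_{ij}&\doteq&S_i\otimes S_j+D_{ij}\,,\qquad D_{ij}=\Sigma_i+\Sigma_j+C_FX_{ij}\,.
\end{eqnarray}
The singlet condition $\sum_jT_j^ac=0$ gives $\sum_{j\neq i}w_{ij}=1$ for every $i$. Therefore
\begin{equation}
G\doteq\otimes_iS_i+\sum_{i<j}w_{ij}D_{ij}\,,\label{pairs}
\end{equation}
which holds for any number of lines. For four lines, $(T_1+T_2)c=-(T_3+T_4)c$ gives $w_{12}=w_{34}$, and likewise $w_{13}=w_{24}$ and $w_{14}=w_{23}$. Now expand the right side of Eq.(\ref{main}). The three weights add up to one, and the products $D_{ij}D_{kl}$ contain none of the listed terms. We recover Eq.(\ref{pairs}).

The argument also applies to the counterterms. Let $\delta Z_{ij}$ be the one-loop $\overline{MS}$ counterterm of the meson currents, evanescent ones included, acting on the Dirac indices $i$ and $j$. We renormalize the tetraquark current with the factor $1-\sum_{i<j}T_i^aT_j^a\,\delta Z_{ij}/C_F$. This replaces each $D_{ij}$ in Eq.(\ref{pairs}) by its renormalized value. At $x\neq0$ the spectators are finite and there is no overall divergence, so Eq.(\ref{main}) holds for the renormalized functions. Another scheme would only redefine the current at $\mathcal O(\alpha_s)$. This completes the derivation.

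For the currents in Eq.(\ref{currents}), the pair $(12)$ is an antitriplet, and $c$ is antisymmetric in $(34)$. Hence
\begin{equation}
(w_{12},w_{13},w_{14})=\left(\tfrac12,\tfrac14,\tfrac14\right).\label{weights}
\end{equation}
The first product in Eq.(\ref{main}) is then that of a pseudoscalar and a vector heavy-light correlation function. The second pairs a quarkonium with a light meson, and the third pairs two heavy-light mesons.

These weights are positive, and this has a consequence for the hadronic side. Insert the exact meson functions in the right side of Eq.(\ref{main}). Each term is the two-point function of an operator $\sum_{AB}f_{AB}\,j_Aj'_B$, where the meson currents $j$ and $j'$ belong to two independent copies of QCD. Its spectral density is positive. It is also an integral over two-body phase space, so it has no $\delta$ function. We thus have an explicit positive spectral density without a pole that reproduces all the listed terms. These terms, with positivity and analyticity alone, cannot imply that a tetraquark pole exists. This is a constructive form of the argument of Ref.\cite{LMS}, and it covers the diquark currents and the condensates. To see what the OPE does determine, we turn to the threshold region.

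Let $m$ be the heavy quark pole mass, $M^2$ the Borel parameter, and
\begin{equation}
t=4m/M^2\,,\qquad v=(mt)^{-1/2}\,.
\end{equation}
For $s=(2m+E)^2$ the Borel weight is $e^{-mt}e^{-Et}\,[1+\mathcal O(v^2)]$. So $t$ is a Euclidean time and $v$ is the typical heavy quark velocity. We count $\alpha_s\sim v$, keep all powers of $\alpha_s/v$, and neglect relative corrections of order $v^2$, $\alpha_sv$ and $\alpha_s^2$.

In this limit only the large components $P_+Q$ and $P_+Q^c$ survive, where $P_+=(1+\gamma_0)/2$. Put $\Gamma_0=\gamma_5$ and $\Gamma_1=\gamma_i$. Since $C\Gamma_SP_+=P_+^TC\Gamma_S$, the spatial currents in Eq.(\ref{currents}) also select the large components of $u$ and $d^c$.

We recouple the four fields into a heavy pair and a light pair. The heavy pair is a color singlet with probability $\frac13$ and an octet with probability $\frac23$. The light pair has spin $S$ with probability $p_S$. For $J$ and $\eta$ we have $(p_0,p_1)=(\frac14,\frac34)$. Their $1^{++}$ combination has $(0,1)$, and their $1^{+-}$ combination has $(\frac12,\frac12)$. The light quarks thus enter through
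\begin{eqnarray}
L_S(t)&\propto&\langle O_S(t)\,O_S^\dagger(0)\rangle\,,\qquad\qquad O_S=\bar d\,\Gamma_SP_+u\,,\nonumber\\
A_S(t)&\propto&\langle O_S^a(t)\,W^{ab}\,O_S^{b\dagger}(0)\rangle\,,\qquad O_S^a=\bar d\,\Gamma_SP_+T^au\,.
\end{eqnarray}
All fields are at the same spatial point, and $W$ is the adjoint Wilson line. Both functions are normalized to $1/t^6$ for free massless quarks.

Our second result is that the spin-1 spectral density $\rho(s)$, normalized as in Ref.\cite{Wang2010}, satisfies
\begin{equation}
\int ds\,\rho(s)\,e^{-s/M^2}=\frac{48m}{\pi^4}\,e^{-mt}\sum_{S=0,1}p_S\left[\frac13H_{1S}K_1L_S+\frac23H_{8S}K_8A_S\right].\label{fact}
\end{equation}
Here
\begin{equation}
K_R(t)=\langle\vec r=0|\,e^{-t\left[\vec p^{\,2}/m+V_R(r)\right]}\,|\vec r=0\rangle\,,
\end{equation}
and $V_R$ is the static potential, through one loop, in the color state $R=1,8$. The factors $H_{RS}=1+\mathcal O(\alpha_s)$ come from momenta of order $m$. They depend on the scheme of the current but not on $t$, and we shall not need them.

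To derive Eq.(\ref{fact}), note that the heavy pair has the size $r\sim vt$, while the light fields vary over distances of order $t$. We may therefore use the multipole expansion of potential nonrelativistic QCD \cite{BPSV}. Its leading Lagrangian for the singlet and octet fields is
\begin{equation}
\Psi_1^\dagger\left(i\partial_0-\vec p^{\,2}/m-V_1\right)\Psi_1+\Psi_8^\dagger\left(iD_0-\vec p^{\,2}/m-V_8\right)\Psi_8\,.
\end{equation}
The gluon field in $D_0$ is taken at the center of mass, so it commutes with the relative motion. The propagators of the pair are then $K_1$ and $K_8W^{ab}$, and the average over the light fields gives $L_S$ and $A_S$.

The dipole vertices $\vec r\cdot g_s\vec E$ are of order $v$. They are odd in $\vec r$, so a single one vanishes between $S$ waves. Recoil, spin interactions and derivative terms in the current are of order $1/(mt)=v^2$. Hard loops also generate operators with small light components, but these do not interfere with $O_S$ or $O_S^a$ at the lowest order.

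The prefactor is the product of $12$ from color, $4$ from spin, $(2\pi^2)^{-2}$ from the light propagators and $ds/dE=4m$. This proves Eq.(\ref{fact}) to the stated order.

For $V_R=-\kappa_R\alpha_s/r$, with $\kappa_1=\frac43$ and $\kappa_8=-\frac16$, the Laplace transform of $K_R$ is the Coulomb Green function at the origin. Up to a constant it equals
\begin{equation}
-\frac{m^2}{4\pi}\left\{\sqrt{\frac{-E}{m}}+\kappa_R\alpha_s\left[\frac12\ln(-E)+\psi\left(1-\frac{\kappa_R\alpha_s}{2}\sqrt{\frac{m}{-E}}\right)\right]\right\}.
\end{equation}
We expand $\psi(1-y)=-\gamma_E-\sum_{k\geq2}\zeta(k)y^{k-1}$ and use $(-E)^{-n}\to t^{n-1}/\Gamma(n)$. This gives the function known from the $\Upsilon$ sum rules \cite{Voloshin},
\begin{eqnarray}
K_R&=&\left(\frac{m}{4\pi t}\right)^{3/2}\Phi(z_R)\,,\qquad z_1=\tfrac23\alpha_s\sqrt{mt}\,,\qquad z_8=-z_1/8\,,\nonumber\\
\Phi(z)&=&1+2\sqrt\pi\,z+4\sqrt\pi\sum_{k\geq2}\frac{\zeta(k)\,z^k}{\Gamma\left(\frac{k-1}{2}\right)}\,.\label{Phi}
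\end{eqnarray}

It remains to compute $A_S$. We apply Eq.(\ref{pairs}) with the heavy lines replaced by Wilson lines. Two coincident Wilson lines in a singlet cancel, so $D_{13}=0$. Each heavy-light pair gives the static meson function $h(t)$, which is independent of spin and is normalized to $1/t^3$. Let $w$ be the weight of the light-light pair. The heavy-light weights of each light line then add up to $1-w$, and we obtain
\begin{equation}
F_S(t;w)\doteq(1-w)\,h^2+w\,L_S\,.\label{family}
\end{equation}
The octet has $w=-\frac18$. The same formula with $w=\frac12$ gives the correlation function $B_S$ of a static baryon, the $\Lambda_Q$ for $S=0$ and the $\Sigma_Q^{(*)}$ for $S=1$. Hence
\begin{equation}
A_S\doteq\tfrac98\,h^2-\tfrac18\,L_S\doteq\tfrac54\,h^2-\tfrac14\,B_S\,.\label{adjoint}
\end{equation}
For $u\bar s$, $h^2$ is replaced by the product of the nonstrange and strange functions.

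For massless light quarks we introduce
\begin{equation}
a=\frac{\alpha_s}{\pi}\,,\quad\ell=\ln\frac{\mu te^{\gamma_E}}{2}\,,\quad\xi=-\frac{\pi^2}{6}\langle\bar qq\rangle\,,\quad\mathcal G=\pi^2\left\langle\frac{\alpha_sGG}{\pi}\right\rangle ,
\end{equation}
and $\langle\bar qg_s\sigma Gq\rangle=m_0^2\langle\bar qq\rangle$. All the functions have the form
\begin{equation}
\frac{1+a(c_0+b_0\ell)+c_4\,\mathcal Gt^4}{t^6}+2\xi\,\frac{1+a(c_3+b_3\ell)-c_5\,m_0^2t^2}{t^3}+\xi^2\,,\label{form}
\end{equation}
with the coefficients shown in Table 1. The first three rows are derived in the appendix, and the last two follow from Eq.(\ref{adjoint}).

\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline\hline
&$c_0$&$b_0$&$c_3$&$b_3$&$c_4$&$c_5$\\ \hline
$h^2$&$\frac{16}{3}+\frac{8\pi^2}{9}$&$4$&$\frac{14}{3}+\frac{4\pi^2}{9}$&$2$&$0$&$\frac1{16}$\\ \hline
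$L_0$&$\frac56$&$2$&$0$&$0$&$\frac1{96}$&$0$\\ \hline
$L_1$&$\frac32$&$-\frac23$&$0$&$-\frac83$&$-\frac1{288}$&$\frac1{12}$\\ \hline
$A_0$&$\frac{283}{48}+\pi^2$&$\frac{17}{4}$&$\frac{21}{4}+\frac{\pi^2}{2}$&$\frac94$&$-\frac1{768}$&$\frac9{128}$\\ \hline
$A_1$&$\frac{93}{16}+\pi^2$&$\frac{55}{12}$&$\frac{21}{4}+\frac{\pi^2}{2}$&$\frac{31}{12}$&$\frac1{2304}$&$\frac{23}{384}$\\
\hline\hline
\end{tabular}
\end{center}
\caption{The coefficients in Eq.(\ref{form}) in the $\overline{MS}$ scheme.}
\end{table}

Expanded to the first order, Eq.(\ref{fact}) contains the singlet Coulomb term with the weight $\frac13-\frac23\cdot\frac18=\frac14$, and the light factor $\frac13L_S+\frac23A_S\doteq\frac14L_S+\frac34h^2$. Both agree with Eq.(\ref{weights}). In particular, apart from the overall hard constant, the $\langle\bar qq\rangle$ term of Ref.\cite{Wang2010} is multiplied by
\begin{equation}
1+\frac{\alpha_s}{3}\sqrt{\pi mt}+\frac{\alpha_s}{\pi}\left(\frac72+\frac{\pi^2}{3}+\ell\right).
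\end{equation}

We now turn to the hadronic side of Eq.(\ref{fact}). The singlet term describes a quarkonium and light hadrons that do not interact at this order, so we discard it. In the octet term, $K_8$ is a known function with a purely continuous spectrum. The pole ansatz should therefore be applied to $A_S$:
\begin{equation}
A_S=f_S^2\,e^{-\Lambda_St}+\cdots\,,\qquad h=f^2e^{-\bar\Lambda t}+\cdots\,.
\end{equation}
Here $\Lambda_0$ and $\Lambda_1$ are the energies of the $0^{-+}$ and $1^{--}$ adjoint mesons, and $\overline M=m+\bar\Lambda$ is the spin-averaged heavy meson mass. The quantity
\begin{equation}
E_S=\Lambda_S-2\bar\Lambda
\end{equation}
is the energy of the compact tetraquark configuration, without the heavy pair's kinetic and Coulomb energies, measured from the threshold $2\overline M$.

It is the large-$t$ limit of $\mathcal E_S(t)=-\frac{d}{dt}\ln(A_S/h^2)$. Write $L_S-h^2=\delta_0/t^6+2\xi\delta_3/t^3$, with $\delta_0$ and $\delta_3$ read from Table 1, and put $u=\xi t^3$. To the first order in the corrections, Eq.(\ref{adjoint}) gives
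\begin{equation}
\ln\frac{A_S}{h^2}=-\frac{\delta_0+2u\delta_3}{8(1+u)^2}\,.
\end{equation}
Differentiating, we obtain the ratio sum rule
\begin{equation}
\mathcal E_S(t)=\frac1{8t}\left\{\frac{t\delta_0'+2u\,t\delta_3'}{(1+u)^2}+\frac{6u\left[(1-u)\delta_3-\delta_0\right]}{(1+u)^3}\right\}.\label{ratio}
\end{equation}
The heavy quark mass and the hard factors have dropped out. The large radiative corrections mostly cancel, and the remainder is multiplied by $\frac18$.

\section{Numerical results and discussions}

All numbers below follow from the displayed formulas by elementary arithmetic. As in Ref.\cite{Wang2010}, we take $\langle\bar qq\rangle=-(0.24\,{\rm GeV})^3$ and $m_0^2=0.8\,{\rm GeV}^2$ at $\mu=1$ GeV, and $m_b=(4.8\pm0.1)$ GeV. In addition we take $\langle\frac{\alpha_sGG}{\pi}\rangle=0.012\,{\rm GeV}^4$ and $a(1\,{\rm GeV})=0.15$.

We begin with the Coulomb terms. The center of the hidden bottom Borel window of Ref.\cite{Wang2010} is $M^2=7.7\,{\rm GeV}^2$, that is, $t=2.5\,{\rm GeV}^{-1}$ and $mt=12$. With $\alpha_s=0.26-0.35$ at the momentum scale of the heavy quarks, we have $z_1=0.6-0.8$. Eq.(\ref{Phi}) gives
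\begin{equation}
\Phi(0.6)=9.4\,,\quad\Phi(-0.075)=0.77\,,\quad\Phi(0.8)=21.2\,,\quad\Phi(-0.1)=0.70\,.
\end{equation}
The Coulomb terms thus multiply the full Borel integral by $3.7-7.5$. Before the $\mathcal O(\alpha_s)$ terms of Table 1, which favor the octet, $(86-94)\%$ of the result is the background of a quarkonium and light hadrons.

In the octet term, the heavy pair has the mean energy $-d\ln K_8/dt=(0.65-0.67)$ GeV. A one-pole fit counts much of this as mass. It is comparable to the $0.66$ GeV by which the result of Ref.\cite{Wang2010} exceeds the $Z_b(10610)$ mass. Neither the singlet background nor this kinetic energy enters Eq.(\ref{ratio}).

We evaluate Eq.(\ref{ratio}) at $1/t=(0.4-0.5)$ GeV, inside the window used for the corresponding baryon currents \cite{GKY}. The results are shown in Table 2. A missing correction $\delta_6\xi^2$ to $L_S-h^2$, with a constant $|\delta_6|\leq2$, would change them by about $0.03$ GeV at most.

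\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline\hline
$t$&$u$&$S$&$\delta_0$&$\delta_3$&$t\delta_0'$&$t\delta_3'$&$\mathcal E_S$\\ \hline
2.0&0.182&0&$-2.144$&$-1.331$&$-0.221$&$+0.100$&$+0.035$\\
&&1&$-2.302$&$-1.829$&$-0.726$&$-0.833$&$-0.013$\\ \hline
2.5&0.355&0&$-2.183$&$-1.286$&$-0.107$&$+0.325$&$+0.061$\\
&&1&$-2.467$&$-2.022$&$-0.764$&$-0.908$&$+0.011$\\
\hline\hline
\end{tabular}
\end{center}
\caption{The ratio sum rule, with $t$ in ${\rm GeV}^{-1}$ and $\mathcal E_S$ in GeV.}
\end{table}

The excited states cancel only partly in the ratio. For the final values we therefore use the second form of Eq.(\ref{adjoint}), in which the ground states on the right side have been measured. This needs an assumption of the duality type.

\medskip\noindent
{\bf Assumption A.} The OPE in Eq.(\ref{family}) is linear in $w$. We assume that the lowest energy $\Lambda_S(w)$ is also nearly linear for $-\frac18\leq w\leq\frac12$, with a curvature no larger than that indicated by its values at $w=0,\frac12,1$.
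\medskip

These three values are $2\bar\Lambda$, $M_S^{\rm bar}-m$ and $m_S^{\rm light}$, where $M_S^{\rm bar}$ is the spin-averaged heavy baryon mass and $m_S^{\rm light}$ is the light meson mass. At $w=-\frac18$, the linear extrapolation has the coefficients $(\frac54,-\frac14,0)$, and the quadratic one adds $\frac5{32}(1,-2,1)$. We take the former as the result and the size of the addition $q_S$ as its uncertainty:
\begin{equation}
E_S=\frac{2\overline M-M_S^{\rm bar}-m}{4}\,,\qquad q_S=\frac5{32}\left(2\overline M-2M_S^{\rm bar}+m_S^{\rm light}\right).\label{calibrated}
\end{equation}
Since $V_8=-V_1/8$, the static energy $E_S+V_8$ contains the pole mass only in the combination $2m+V_1$. The leading ambiguity of the pole mass cancels there, as it should.

We use the bottom hadron masses \cite{PDG}, in GeV. For $q\bar q$ we have $2\overline M=10.627$, $M^{\rm bar}_{0,1}=5.620,\,5.826$ and $m^{\rm light}_{0,1}=0.138,\,0.775$. For $q\bar s$ we have $\overline M_B+\overline M_{B_s}=10.717$, $M^{\rm bar}_{0,1}=5.794,\,5.948$ and $m^{\rm light}_{0,1}=0.496,\,0.894$. We obtain, in GeV,
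\begin{eqnarray}
q\bar q:&&E_0=0.052\pm0.074\pm0.025\,,\quad E_1=0.000\pm0.039\pm0.025\,,\nonumber\\
q\bar s:&&E_0=0.031\pm0.059\pm0.025\,,\quad E_1=-0.008\pm0.045\pm0.025\,.\label{ES}
\end{eqnarray}
The first uncertainty is $|q_S|$ and the second comes from $m_b$.

The $q\bar q$ values agree with Table 2, which uses no hadron mass at all. In particular, $E_0-E_1$ is $0.052$ GeV here and $(0.048-0.050)$ GeV there. It equals one quarter of the $\Sigma_b^{(*)}$--$\Lambda_b$ splitting, as color-magnetic scaling \cite{DGG} would also suggest.

The adjoint meson energies are otherwise poorly known. Quenched lattice QCD gives them, relative to the lightest gluelump, with errors above $0.1$ GeV \cite{FM}. A recent unquenched study finds compatible effective masses in the two channels, but no plateau \cite{Sharma}. The potential model of Ref.\cite{BB} needs $E_{0,1}\approx-0.10$ GeV to place the hidden bottom levels exactly at threshold. This is lower than Eq.(\ref{ES}) by about twice our uncertainty. Adding the $q_S$, which are negative, would give $E_0=-0.02$ GeV and $E_1=-0.04$ GeV, and would reduce the difference.

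The OPE probes only small separations of the heavy quarks. As they separate, the energy of the light fields goes from $E_S$ to zero \cite{Berwein,BB}. The physical level $\varepsilon_S$ depends on the intermediate region, so we need a second assumption.

\medskip\noindent
{\bf Assumption B.} The tetraquark multiplet with light spin $S$ exists, and its level $\varepsilon_S$ lies between $E_S$ and zero.
\medskip

For a bound state, this location follows if the light-field energy never falls below both of its end values, because the kinetic energy and $V_8$ are positive. For a resonance or a virtual state we have no such argument. Each error band in Eq.(\ref{ES}) contains zero, so it covers the whole interval, and we use it for $\varepsilon_S$.

The spin splittings are taken from Ref.\cite{BB}, to the first order in the vector-pseudoscalar meson mass difference $\Delta$:
\begin{eqnarray}
M(1^{++})&=&2\overline M+\varepsilon_1-\tfrac12\Delta\,,\nonumber\\
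M(1^{+-})&=&2\overline M+\tfrac12\left[\varepsilon_0+\varepsilon_1\mp\sqrt{(\varepsilon_0-\varepsilon_1)^2+\Delta^2}\right].
\end{eqnarray}
In the channels $c\bar cq\bar q$, $c\bar cq\bar s$, $b\bar bq\bar q$ and $b\bar bq\bar s$, the thresholds are $3.947$, $4.0495$, $10.627$ and $10.717$ GeV, and $\Delta=0.141$, $0.1425$, $0.045$ and $0.047$ GeV. We treat $q_0$ and $q_1$ as fully correlated, and add the uncertainty from $m_b$ in quadrature. The masses are shown in Table 3.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline\hline
&$J^{PC}$&This work&Refs.\cite{WangC,WangB}&Ref.\cite{Wang2010}&Data\\ \hline
$c\bar cq\bar q$&$1^{++}$&$3.88\pm0.05$&$3.91\pm0.08$&&\\
&$1^{+-}$&$3.90\pm0.06$&$3.90\pm0.08$&$4.32\pm0.18$&3.887\\
&$1^{+-}$&$4.05\pm0.07$&$4.02\pm0.09$&&4.024\\ \hline
$c\bar cq\bar s$&$1^{++}$&$3.97\pm0.05$&&&4.003\\
&$1^{+-}$&$3.99\pm0.06$&&$4.41\pm0.16$&3.985\\
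&$1^{+-}$&$4.13\pm0.06$&&&\\ \hline
$b\bar bq\bar q$&$1^{++}$&$10.60\pm0.05$&$10.63\pm0.09$&&\\
&$1^{+-}$&$10.62\pm0.05$&$10.61\pm0.09$&$11.27\pm0.20$&10.607\\
&$1^{+-}$&$10.69\pm0.07$&$10.62\pm0.09$&&10.652\\ \hline
$b\bar bq\bar s$&$1^{++}$&$10.69\pm0.05$&&&\\
&$1^{+-}$&$10.70\pm0.05$&&$11.38\pm0.18$&\\
&$1^{+-}$&$10.76\pm0.06$&&&\\
\hline\hline
\end{tabular}
\end{center}
\caption{The masses in GeV under Assumptions A and B. The label $C$ refers to the neutral isovector member of the flavor multiplet. Ref.\cite{Wang2010} gives one mass per flavor channel. The data \cite{PDG,Review} are not inputs, and the assignment of the two $Z_{cs}$ states is tentative.}
\end{table}

All six measured masses lie within the uncertainties. The thresholds are inputs, so the nontrivial output is that the $E_S$ are small. The $Z_c(4430)$ lies far above these multiplets. This disfavors its identification with the ground state in Ref.\cite{Wang2010}, and agrees with its later interpretation as an excitation \cite{Review}.

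The limits of the analysis are as follows. The uncertainties are estimates, not bounds, and they do not cover a failure of Assumption A or B. We have not shown that the poles exist. For charm, $mt\approx2.5$ and the threshold expansion is poor, so those entries rely on heavy quark symmetry for $\varepsilon_S$ and on the measured $\overline M$ and $\Delta$. Eq.(\ref{main}) is valid at the physical charm mass, but we have not evaluated it there. The isoscalar and $s\bar s$ channels involve annihilation diagrams and are not treated.

\section{Conclusion}

In this article, we have expressed the $\mathcal O(\alpha_s)$ tetraquark correlation functions, including the quark condensate term, through ordinary meson correlation functions for arbitrary quark masses. Near the threshold we have given the coefficients explicitly and summed the Coulomb terms. In the usual hidden bottom Borel window these terms are large, and they mostly enhance a background of a quarkonium and light hadrons.

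The remaining octet part gives a sum rule for the adjoint mesons. Two evaluations, one from the condensates and one from the heavy baryon masses, place both adjoint mesons within about $0.1$ GeV of the heavy meson pair threshold. Under Assumptions A and B, the resulting spectrum agrees with the observed $Z_c$, $Z_{cs}$ and $Z_b$ states, and no parameter is fitted to them. The $b\bar bq\bar s$ states expected near $10.70$ GeV and $10.76$ GeV can be sought in the $\Upsilon K$ mass distribution.

\section*{Appendix}

The static meson function is $h(t)=\int d\omega\,\rho_h(\omega)e^{-\omega t}$, with \cite{HQET}
\begin{equation}
\rho_h=\frac{\omega^2}{2}\left[1+a\left(\frac{17}{3}+\frac{4\pi^2}{9}-2\ln\frac{2\omega}{\mu}\right)\right]+\xi(1+2a)\,\delta(\omega)-\frac{\xi m_0^2}{16}\,\delta''(\omega)\,.
\end{equation}
It has no gluon condensate term at this order. Under the Laplace transform of $\omega^n$,
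\begin{equation}
\ln\frac{2\omega}{\mu}\;\to\;\sum_{k=1}^n\frac1k-\ell\,.\label{log}
\end{equation}
Therefore
\begin{equation}
h=\frac1{t^3}\left[1+a\left(\frac83+\frac{4\pi^2}{9}+2\ell\right)\right]+\xi\left(1+2a-\frac{m_0^2t^2}{16}\right),
\end{equation}
whose square is the first row of Table 1.

The operator $O_0$ is the mean of the pseudoscalar current and the time component of the axial current. The operator $O_1$ is the mean of the spatial vector current and the $0i$ component of the tensor current. The terms of even dimension in $L_S$ are thus averages of two diagonal functions, and those of odd dimension come from the non-diagonal function. We use
\begin{eqnarray}
\int_0^\infty ds\,s^\nu\int\frac{d^4p}{(2\pi)^4}\frac{e^{ipx}}{p^2+s}&=&\frac{4^\nu\,\Gamma(\nu+1)\Gamma(\nu+2)}{\pi^2(x^2)^{\nu+2}}\,,\label{FT1}\\
\int\frac{d^4p}{(2\pi)^4}\,e^{ipx}(p^2)^{\nu-1}&=&\frac{4^\nu\,\Gamma(1+\nu)}{4\pi^2\,\Gamma(1-\nu)(x^2)^{\nu+1}}\,,\label{FT2}
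\end{eqnarray}
and obtain the logarithms by differentiating with respect to $\nu$.

The pseudoscalar spectral density is proportional to $s\,[1+a(\frac{17}{3}-2\ln\frac{s}{\mu^2})]$ \cite{RRY}. Eq.(\ref{FT1}) at $\nu=1$ gives $\ln\frac{s}{\mu^2}\to\frac52-2\ell$, so the correction factor is $1+a(\frac23+4\ell)$. For the vector and axial currents the factor is $1+a$.

The tensor function is a traceless quadratic polynomial in $p$ times a function with spectral density proportional to $1+a(\frac79+\frac23\ln\frac{s}{\mu^2})$ \cite{BallBraun}. The two derivatives multiply Eq.(\ref{FT1}) by $(\nu+2)(\nu+3)$. At $\nu=0$ this gives $\ln\frac{s}{\mu^2}\to\frac{11}{6}-2\ell$, and the factor $1+a(2-\frac43\ell)$. Averaging these factors gives $c_0$ and $b_0$ of $L_0$ and $L_1$.

In the chiral limit, the Ward identity fixes the axial-pseudoscalar function to be exactly proportional to $\langle\bar qq\rangle\,p_\mu/p^2$. So $c_3=b_3=c_5=0$ for $L_0$. The vector-tensor function is proportional to \cite{VT}
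\begin{equation}
p_\mu\langle\bar qq\rangle\left\{\frac1{p^2}\left[1+\frac{4a}{3}\left(\ln\frac{p^2}{\mu^2}-1\right)\right]-\frac{m_0^2}{3p^4}\right\}.
\end{equation}
Eq.(\ref{FT2}) with one derivative gives $\ln\frac{p^2}{\mu^2}\to1-2\ell$, and turns the extra $1/p^2$ into $t^2/4$. The factor for $L_1$ is then $1-\frac83a\ell-\frac1{12}m_0^2t^2$.

The gluon condensate enters the pseudoscalar function as $\frac1{8\pi^2}(3p^2\ln p^2+\mathcal G/p^2)$. It enters the transverse vector and axial functions as $\frac1{12\pi^2}(-3\ln p^2+\mathcal G/p^4)$ \cite{SVZ,RRY}. On the time axis, the relative correction is $\mathcal Gt^4/96$ for both $S=0$ currents and $-\mathcal Gt^4/288$ for the spatial vector current. The one-gluon term of the massless propagator commutes with $\gamma_0$ on that axis, so the tensor current has the same correction as the vector current. This completes Table 1.

As a first check, we compare Eq.(\ref{family}) at $w=\frac12$ with the direct two-loop and three-loop baryon calculations in Ref.\cite{GKY}. Using Eq.(\ref{log}) and $\lambda=\ln\frac{\mu}{2\omega}$, we find that $(h^2+L_S)/2$ gives the following coefficients of $a$ in the spectral densities:
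\begin{equation}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
&\mbox{perturbative}&\langle\bar qq\rangle\\ \hline
\Lambda_Q&\frac{149}{15}+\frac{4\pi^2}{9}+3\lambda&\frac{23}{6}+\frac{2\pi^2}{9}+\lambda\\
\Sigma_Q&\frac{65}{9}+\frac{4\pi^2}{9}+\frac53\lambda&\frac{11}{6}+\frac{2\pi^2}{9}-\frac13\lambda
\end{array}
\end{equation}
The first column equals Eq.(12) of Ref.\cite{GKY}, averaged over the two currents of each baryon. The second equals its Eqs.(24) and (25). Our values $c_5=\frac1{32}$ and $\frac7{96}$ agree with its Eq.(14).

As a second check, we take the density $\rho_{q\bar q}(s)$ in the appendix of Ref.\cite{Wang2010}. Near the threshold, in its notation,
\begin{equation}
\widetilde m_Q^2\simeq4m^2\left[1+(1-\alpha-\beta)+(\alpha-\beta)^2\right],
\end{equation}
and the Borel integrals are elementary. The terms of dimension $0$, $3$, $5$ and $6$ give
\begin{equation}
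\frac{6\,m^{5/2}e^{-mt}}{\pi^{11/2}\,t^{3/2}}\left[\frac1{t^6}+\frac{2\xi}{t^3}\left(1-\frac{m_0^2t^2}{16}\right)+\xi^2\right].
\end{equation}
This is Eq.(\ref{fact}) with $(p_0,p_1)=(\frac14,\frac34)$, without the radiative corrections and the gluon condensate.

\begin{thebibliography}{99}
\bibitem{PDG} S. Navas et al, Phys. Rev. {\bf D110} (2024) 030001.
\bibitem{Review} Z. G. Wang, arXiv:2502.11351.
\bibitem{Wang2010} Z. G. Wang, arXiv:1003.5354.
\bibitem{SVZ} M. A. Shifman, A. I. Vainshtein and V. I. Zakharov, Nucl. Phys. {\bf B147} (1979) 385.
\bibitem{RRY} L. J. Reinders, H. Rubinstein and S. Yazaki, Phys. Rept. {\bf 127} (1985) 1.
\bibitem{WangC} Z. G. Wang, arXiv:1908.07914.
\bibitem{WangB} Z. G. Wang, arXiv:1903.10895.
\bibitem{Narison} R. Albuquerque, S. Narison et al, Int. J. Mod. Phys. {\bf A31} (2016) 1650196.
\bibitem{Wu} R. H. Wu et al, arXiv:2312.14224.
\bibitem{Wang2026} Z. G. Wang, arXiv:2606.28095.
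\bibitem{Nussinov} S. Nussinov, Phys. Rev. Lett. {\bf 51} (1983) 2081; S. Nussinov and M. A. Lampert, Phys. Rept. {\bf 362} (2002) 193.
\bibitem{GKN} S. Groote, J. G. K\"orner and D. Niinepuu, arXiv:1401.4801.
\bibitem{LMS} W. Lucha, D. Melikhov and H. Sazdjian, arXiv:1901.03881; arXiv:1908.08803.
\bibitem{BFS} M. Beneke, P. Falgari and C. Schwinn, Nucl. Phys. {\bf B842} (2011) 414.
\bibitem{Berwein} M. Berwein, N. Brambilla, A. Mohapatra and A. Vairo, Phys. Rev. {\bf D110} (2024) 094040.
\bibitem{BB} E. Braaten and R. Bruschini, Phys. Lett. {\bf B863} (2025) 139386, arXiv:2409.08002.
\bibitem{BPSV} N. Brambilla, A. Pineda, J. Soto and A. Vairo, Nucl. Phys. {\bf B566} (2000) 275.
\bibitem{Voloshin} M. B. Voloshin, Nucl. Phys. {\bf B154} (1979) 365; Int. J. Mod. Phys. {\bf A10} (1995) 2865.
\bibitem{GKY} S. Groote, J. G. K\"orner and O. I. Yakovlev, arXiv:hep-ph/9705447.
\bibitem{DGG} A. De Rujula, H. Georgi and S. L. Glashow, Phys. Rev. {\bf D12} (1975) 147.
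\bibitem{FM} M. Foster and C. Michael, Phys. Rev. {\bf D59} (1999) 094509.
\bibitem{Sharma} S. Sharma, J. A. Urrea-Ni\~no, N. Brambilla, F. Knechtli and M. Peardon, arXiv:2603.29581.
\bibitem{HQET} D. J. Broadhurst and A. G. Grozin, Phys. Lett. {\bf B274} (1992) 421; E. Bagan, P. Ball, V. M. Braun and H. G. Dosch, Phys. Lett. {\bf B278} (1992) 457.
\bibitem{BallBraun} P. Ball and V. M. Braun, Phys. Rev. {\bf D54} (1996) 2182.
\bibitem{VT} P. Ball, V. M. Braun and N. Kivel, Nucl. Phys. {\bf B649} (2003) 263; M. Jamin and V. Mateu, JHEP {\bf 0804} (2008) 040.
\end{thebibliography}

\end{document}
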